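\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fB}{\mathfrak B}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\hP}{\widehat\Pi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Elliptic stationary solutions of arbitrary rank]
{A characterization of elliptic stationary solutions of arbitrary rank
for the $N\times N$ AKNS and Gelfand--Dickey hierarchies}
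\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gesztesy and Weikard proved that an elliptic $2\times2$ AKNS potential is
algebro-geometric if and only if all solutions of its linear system are
meromorphic. For larger systems and higher orders this condition is not
necessary for the existence of a commuting expression, because it misses
commuting expressions of rank greater than one. We give a necessary and
sufficient condition for differential expressions $L$ of any size and order
with elliptic coefficients and a constant leading coefficient with simple
spectrum. The centralizer of $L$ is nontrivial if and only if the monodromy
around the poles is decomposable, and if and only if two complementary
exterior products of solutions are meromorphic. The ranks are the dimensions
of the indecomposable summands, and they obey a local-global principle.
Irregular singularities are allowed.

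In the $2\times2$ case we show that a single meromorphic solution already
forces the potential to be algebro-geometric, apart from one explicit family
of Hankel quotients. For symmetric scalar expressions we obtain a finite
Frobenius-type test, which produces families of Lam\'e type of ranks two and
three.
\end{abstract}

\maketitle

\section{Introduction}

The problem considered here goes back to Lam\'e's equation
$y''-g(g+1)\wp(x)y=Ey$ with $g\in\mathbb N$. Hermite solved it by functions
which are elliptic of the second kind, that is, meromorphic and multiplied by
constants under translation by periods. Picard showed that any equation with
elliptic coefficients and a meromorphic fundamental system has such a
solution. Ince \cite{In} found that Lam\'e's equation has only finitely many
instability intervals. Gesztesy and Weikard showed that these phenomena are
equivalent, first for the KdV hierarchy \cite{GW96} and then for the AKNS
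system
\begin{equation}\label{akns}
\psi_1'=-iE\psi_1+q\psi_2,\qquad \psi_2'=iE\psi_2+p\psi_1 .
\end{equation}

\begin{thm}[\cite{GW98}]\label{tGW}
A pair $(p,q)$ of elliptic functions is an algebro-geometric AKNS potential
if and only if \eqref{akns} has a meromorphic fundamental system for
infinitely many, and then for all, $E\in\C$.
\end{thm}

Weikard \cite{W00}, \cite{W02} proved that meromorphy of all solutions is
also sufficient for scalar expressions of higher order and for matrix
expressions with rational or simply periodic coefficients bounded at
infinity. Braverman, Etingof, and Gaitsgory \cite{BEG} introduced
differential Galois theory into the subject, and Chalykh, Etingof, and
Oblomkov \cite{CEO} applied it to elliptic operators in several variables.
For scalar expressions of order $n$ with elliptic coefficients the outcome is
\cite[Theorem 2.5]{ER}: a commuting expression of order prime to $n$ exists
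if and only if the monodromy around the poles is trivial. For regular
singularities this is also equivalent to triangularity of the monodromy
group.

These characterizations concern rank one, where the joint eigenspaces of the
commuting expressions are lines. There are also commuting expressions of
higher rank \cite{Kr}, \cite{KN}. Elliptic examples of rank two were given by
Mironov \cite{Mi} and Oganesyan \cite{Og}, and Oganesyan observed that the
eigenfunctions of his operators are branched. So Picard's condition does not
describe all elliptic stationary solutions. Our aim is to find the condition
which does.

Let $\partial=d/dx$. Throughout the paper,
\begin{equation}\label{L}
L=J\partial^m+Q_{m-1}(x)\partial^{m-1}+\dots+Q_0(x)
\end{equation}
has $s\times s$ coefficients and $N=ms\geq2$. We assume that
$J=\diag(J_1,\dots,J_s)$ has distinct nonzero constant entries, that
$Q_{m-1}$ has zero diagonal, and that all $Q_k$ are elliptic with a common
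period lattice $\Lambda$. The orders of the poles are arbitrary. The case
$m=1$ is that of the $N\times N$ AKNS hierarchy, and $s=1$ is that of the
Gelfand--Dickey hierarchy.

Let $\cZ(L)$ be the ring of differential expressions commuting with $L$. We
call $L$ \textbf{stationary} if $\cZ(L)\neq\C[L]$. For \eqref{akns} this
means that $(p,q)$ is algebro-geometric \cite[Section 2]{GW98}. Let $\Omega$
be the complement in $\C$ of the poles of $L$. Let $\cS(E)$ be the space of
solutions of $Ly=Ey$ near a point $x_0\in\Omega$. We identify a solution $y$
with the $\C^N$-valued function $Y=(y,y',\dots,y^{(m-1)})$. The ring $\cZ(L)$
is commutative, and the \textbf{ranks} of $L$ are the dimensions of its joint
eigenspaces in $\cS(E)$ for generic $E$ (see Theorem \ref{tcent}). The group
$\Gamma=\pi_1(\Omega,x_0)$ acts on $\cS(E)$ by analytic continuation.

To each $B\subset\{1,\dots,N\}$ Section \ref{srec} attaches a formal series
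$\hP_B$. Its coefficients are differential polynomials in the $Q_k$ and
generalize the coefficients of the AKNS recursion. We call a subset of $\C$
discrete if it has no accumulation point in $\C$. Our main result is the
following.

\begin{thm}\label{tmain}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $L$ is stationary.
\item[(ii)] For some $r$ with $0<r<N$ and all but finitely many $E$, there is
a fundamental system $Y_1,\dots,Y_N$ such that $Y_1\wedge\dots\wedge Y_r$ and
$Y_{r+1}\wedge\dots\wedge Y_N$ are meromorphic functions of $x\in\C$.
\item[(iii)] For a nondiscrete set of values of $E$, the space $\cS(E)$ is a
direct sum of two nonzero $\Gamma$-invariant subspaces.
\item[(iv)] There is a nonempty proper subset $B$ of $\{1,\dots,N\}$ such
that, at each pole of $L$, the coefficients of $\hP_B$ have poles of bounded
order.
\end{enumerate}
Moreover, for all $E$ outside a discrete set, the ranks of $L$ are the
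dimensions of the indecomposable summands of the $\Gamma$-module $\cS(E)$.
\end{thm}

For $N=2$, condition (ii) is Picard's condition. Even in this case the method
gives more than Theorem \ref{tGW}. For a nonconstant elliptic function $f$
put $\tau_{-1}=0$, $\tau_0=1$, and $\tau_k=\det(f^{(i+j)})_{i,j=0}^{k-1}$. We
call
\begin{equation}\label{hankel}
(p_k,q_k)=\Bigl((-1)^{k-1}\frac{\tau_{k-1}}{\tau_k},\;
(-1)^k\frac{\tau_{k+1}}{\tau_k}\Bigr),\qquad k\geq0,
\end{equation}
a \textbf{Hankel pair}.

\begin{thm}\label{takns}
For elliptic $p,q$ with a common period lattice the following are equivalent.
\begin{enumerate}
\item[(i)] \eqref{akns} has one nonzero meromorphic solution for infinitely
many $E$.
\item[(ii)] $\Gamma$ has an invariant line in $\cS(E)$ for a nondiscrete set
of $E$.
\item[(iii)] $(p,q)$ is algebro-geometric, or one of $(p,q)$, $(q,p)$ is a
Hankel pair.
\end{enumerate}
A Hankel pair has a meromorphic fundamental system for only finitely many $E$
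and is not algebro-geometric.
\end{thm}

For scalar expressions there are no exceptions of this kind.

\begin{thm}\label{tscalar}
Let $s=1$ and $m=n$. All ranks of $L$ equal one divisor $r$ of $n$. For $E$
outside a discrete set, the dimensions of the $\Gamma$-invariant subspaces of
$\cS(E)$ are exactly $0,r,2r,\dots,n$. Each pole $a$ has a local rank $r_a$,
which depends only on the germ of $L$ at $a$, and $r$ is the least common
multiple of the $r_a$. If $Ly=Ey$ has one nonzero meromorphic solution for
infinitely many $E$, then $r=1$.
\end{thm}

The proofs have three parts. Section \ref{sfloq} determines the invariant
subspaces for large $E$. Its starting point, the comparison of Floquet
solutions in two period directions, is due to Gesztesy and Weikard. Section
\ref{smer} shows that the exterior product of a basis of such a subspace is
meromorphic. In rank one this is known through theta functions and gauge
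transformations \cite{GW98}, or through loop groups \cite{SW}. Our proof uses
normal families and works in every rank. Section \ref{scomm} constructs the
commuting expressions. The three theorems are proved in Section \ref{schar},
and Section \ref{sex} contains the Frobenius-type test and examples.

For scalar $L$ with regular singularities, the relation between reducibility
and commuting expressions can also be approached through the reductivity
theorem of \cite{BEG}. That route uses the Zariski density of the monodromy
group in the Galois group, which is not available in general at irregular
singularities. For matrix $L$, Hankel pairs show that reductivity itself
fails. We use no Galois theory.

\section{Recursion Relations, Formal Projections, and the Centralizer}
\label{srec}

This section recalls the formal diagonalization on which the hierarchies are
built (cf.\ \cite{DS}).

The equation $Ly=Ey$ is equivalent to a system $Y'=A(x,E)Y$, where $A$ has
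degree one in $E$. Put $E=z^m$. Let $d_1,\dots,d_N$ be the roots of the $s$
equations $J_id^m=1$. They are distinct, and we write $i(j)$ for the index
belonging to $d_j$. Let $S(z)$ be the matrix whose $j$th column is
\[
\bigl(e_{i(j)},\,zd_je_{i(j)},\dots,(zd_j)^{m-1}e_{i(j)}\bigr).
\]
For $z\neq0$ the substitution $Y=S(z)\Psi$ gives
\begin{equation}\label{U}
\Psi'=U\Psi,\qquad U=zD+V(x,z),\qquad D=\diag(d_1,\dots,d_N),
\end{equation}
where
\[
V_{jk}=-\frac1m(zd_j)^{1-m}\sum_{l=0}^{m-1}(zd_k)^l(J^{-1}Q_l)_{i(j),i(k)}.
\]
Thus $V$ is a polynomial in $1/z$, and $V_{jj}=O(1/z)$.

For $B\subset\{1,\dots,N\}$ write matrices in blocks with respect to
$\C^N=\C^B\oplus\C^{B^c}$. The graphs of maps $\Phi(x):\C^B\to\C^{B^c}$ are
carried into each other by \eqref{U} precisely when
\begin{equation}\label{ric}
\Phi'=z(D_2\Phi-\Phi D_1)+V_{21}+V_{22}\Phi-\Phi V_{11}-\Phi V_{12}\Phi .
\end{equation}
The map $\Phi\mapsto D_2\Phi-\Phi D_1$ is invertible. Hence \eqref{ric} has a
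unique formal solution $\widehat\Phi_B$ in powers of $1/z$ without constant
term. Its coefficients are found recursively and are differential polynomials
in the entries of the $Q_k$. In particular they are elliptic and holomorphic
on $\Omega$.

Let $G=I+O(1/z)$ be the formal matrix with columns
$e_j+\widehat\Phi_{\{j\}}e_j$. Then $G'=UG-G\Delta$ with a diagonal series
$\Delta=zD+O(1/z)$. Let $I_B$ be the coordinate projection onto $\C^B$ and
define
\[
\hP_B=GI_BG^{-1}.
\]
Then $\hP_B'=[U,\hP_B]$. By uniqueness in \eqref{ric}, the range and kernel of
$\hP_B$ are the graphs of $\widehat\Phi_B$ and $\widehat\Phi_{B^c}$. For
\eqref{akns}, the coefficients of $\hP_{\{1\}}-\hP_{\{2\}}$ have as entries,
up to sign, the recursion coefficients $\hat f_\ell,\hat g_\ell,\hat h_\ell$
of \cite{GW98}.

For a pole $a$, let $\fB_a$ be the family of sets $B$ for which the
coefficients of $\hP_B$ have poles of bounded order at $a$. It depends only on
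the germ of $L$ at $a$. It is a Boolean algebra, since
$\hP_B\hP_C=\hP_{B\cap C}$ and $\hP_{B^c}=I-\hP_B$.

\begin{lem}\label{lformal}
Let $X$ be a formal Laurent series in $1/z$ whose coefficients are
holomorphic on a disk in $\Omega$. If $X'=[U,X]$, then
$X=\sum_jc_j(z)\hP_{\{j\}}$ with $c_j\in\C((1/z))$.
\end{lem}

\begin{proof}
The entries of $\widetilde X=G^{-1}XG$ satisfy
$\widetilde X_{jk}'=(\Delta_j-\Delta_k)\widetilde X_{jk}$. So the diagonal
entries are constant in $x$. For $j\neq k$, the highest power of $z$ in this
equation shows that $\widetilde X_{jk}=0$.
\end{proof}

At first we only require the elements of $\cZ(L)$ to have coefficients
holomorphic near $x_0$.

\begin{lem}\label{lcent}
Each $P\in\cZ(L)$ acts on solutions as $Y\mapsto X_P(x,E)Y$. The map
$P\mapsto X_P$ is an isomorphism of $\cZ(L)$ onto the ring of solutions of
$X'=[A,X]$ which are polynomial in $E$, and $X_L=EI$. The ring $\cZ(L)$ is
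commutative, and its elements have elliptic coefficients holomorphic on
$\Omega$.
\end{lem}

\begin{proof}
By repeated division, any differential expression equals $\sum_jK_jL^j$ with
$K_j$ of order less than $m$. On $\cS(E)$ it acts as $\sum_jE^jK_j$, so it is
zero if it annihilates every $\cS(E)$. Applying the division to
$P,\partial P,\dots,\partial^{m-1}P$ gives $X_P$. Since $P$ preserves
$\cS(E)$, we have $X_P'=[A,X_P]$. Conversely, the first block row of a
polynomial solution $X$ defines an expression $P=\sum_jK_jL^j$. If $Y$ is a
solution, so is $XY$, and its first block is $Py$. Thus $[P,L]$ annihilates
every $\cS(E)$, and $X=X_P$. The last assertion follows from Lemma
\ref{lformal} applied to $S^{-1}X_PS$.
\end{proof}

\section{Floquet Theory}\label{sfloq}

Call $z\neq0$ critical for a period $\omega$ if $\Re(z\omega(d_j-d_k))=0$ for
some $j\neq k$. The critical points form finitely many rays. If
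$\omega_1,\omega_2$ is a basis of $\Lambda$, the periods $\omega_2+k\omega_1$
have pairwise different arguments. We can therefore choose the basis so that
no $z$ is critical for both $\omega_1$ and $\omega_2$. We also choose $x_0$
and a disk $O$ about it so that the closed strips
$\overline O+\mathbb R\omega_1$ and $\overline O+\mathbb R\omega_2$ lie in
$\Omega$.

The group $\hG=\pi_1(\Omega/\Lambda,x_0)$ acts on $\cS(E)$ by matrices
$M_\gamma(E)$, which are entire in the coordinates $Y(x_0)$. It contains
$\Gamma$ as a normal subgroup with quotient $\Lambda$. It is generated by
$\Gamma$ and the segments from $x_0$ to $x_0+\omega_1$ and $x_0+\omega_2$. We
denote the matrices of these segments by $T_1$ and $T_2$.

\begin{lem}\label{lfloq}
Let $(\omega,T)$ be $(\omega_1,T_1)$ or $(\omega_2,T_2)$, and let $\Sigma$ be
a closed sector without critical points for $\omega$. For large $z\in\Sigma$
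the eigenvalues of $T$ are
\[
\rho_j=\exp\bigl(zd_j\omega+O(1/z)\bigr),\qquad j=1,\dots,N,
\]
and have distinct moduli. The corresponding solution $\Psi_j(x,z)$ is
proportional to $e_j+O(1/z)$, uniformly for $x\in O$. The eigenlines are
holomorphic in $z$.
\end{lem}

\begin{proof}
Take $B=\{j\}$ and $x\in O$. On the line $x+t\omega$, $t\in\mathbb R$,
equation \eqref{ric} has the form
\[
\dot\Phi-z\omega(D_2-d_j)\Phi=F(t,\Phi).
\]
Here $F$ has period one in $t$. It is bounded and Lipschitz for
$|\Phi|\leq1$, uniformly in $x$ and in $|z|\geq1$. If $\Re\lambda\neq0$ and
$g$ is periodic, the equation $\dot\varphi-\lambda\varphi=g$ has a unique
periodic solution, and $\|\varphi\|_\infty\leq\|g\|_\infty/|\Re\lambda|$. On
$\Sigma$ the relevant numbers $|\Re\lambda|$ are at least $c|z|$ with $c>0$.
The contraction principle thus gives a periodic solution $\Phi=O(1/z)$. Then
\[
\Psi_j=(e_j+\Phi e_j)\exp\int(zd_j+V_{11}+V_{12}\Phi)\,dx
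\]
is a Floquet solution with the stated multiplier. For large $z$ the moduli of
the $\rho_j$ are distinct and ordered like the numbers $\Re(zd_j\omega)$. So
the eigenvalues are simple and their labeling does not depend on $x$.
\end{proof}

\begin{prop}\label{pinv}
There are $R>0$, a countable set $Z$, and a family $\fB$ of subsets of
$\{1,\dots,N\}$ with the following properties.
\begin{enumerate}
\item[(i)] For $B\in\fB$, the series $\widehat\Phi_B$ converges for $x\in O$
and $|z|>R$. The solutions with values in the graph of its sum $\Phi_B$ form
a $\hG$-invariant subspace $W_B(z)$ of $\cS(z^m)$.
\item[(ii)] If $|z|>R$ and $z\notin Z$, there are no other $\hG$-invariant
subspaces.
\item[(iii)] $\fB$ is closed under unions and intersections, and these
correspond to sums and intersections of the spaces $W_B(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
Cover $\C\setminus\{0\}$ by finitely many open sectors whose closures satisfy
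the hypothesis of Lemma \ref{lfloq} for one of the two periods. In such a
sector, for large $|z|$, every $\hG$-invariant subspace has the form
$\operatorname{span}\{\Psi_j:j\in B\}$. In the coordinates $\Psi(x)$,
$x\in O$, this space lies within $O(1/z)$ of $\C^B$. Choose disjoint small
neighborhoods of the spaces $\C^B$ in the Grassmannians, and take $R$ so large
that all these spans lie in the respective neighborhoods for $|z|>R$.

Let $Z_B$ be the set of $z$ with $|z|>R$ for which the neighborhood of $\C^B$
contains a $\hG$-invariant subspace, in the coordinates $\Psi(x_0)$. Such a
subspace is unique. In each sector $Z_B$ is the set where a holomorphic
family of subspaces is invariant, so it is a common zero set of holomorphic
functions. Since $\{|z|>R\}$ is connected, $Z_B$ is either the whole domain
or countable. Let $\fB$ consist of the sets $B$ of the first kind, and let $Z$
be the union of the other $Z_B$. This gives (ii) and (iii).

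For $B\in\fB$ the families from different sectors agree by uniqueness. They
define a solution $\Phi_B$ of \eqref{ric} which is holomorphic for $x\in O$,
$|z|>R$, and is $O(1/z)$. Its Taylor series at $z=\infty$ must be
$\widehat\Phi_B$.
\end{proof}

Let $\fB_*=\{B\in\fB:B^c\in\fB\}$. This is a Boolean algebra, and we denote
its atoms by $B_1,\dots,B_h$. For $B\in\fB_*$ let $\Pi_B(x,z)$ be the
projection onto $W_B(z)$ along $W_{B^c}(z)$, in the coordinates $\Psi(x)$. It
is holomorphic at $z=\infty$ with Taylor series $\hP_B$.

We next pass from $\hG$ to $\Gamma$. Call $z$ \textbf{regular} if $|z|>R$,
$z\notin Z$, and each of $T_1$, $T_2$ has $N$ eigenvalues of distinct moduli.
By Lemma \ref{lfloq} there are uncountably many regular points.

\begin{lem}\label{lreg}
Let $z$ be regular.
\begin{enumerate}
\item[(i)] If $\cS(z^m)$ has a $\Gamma$-invariant subspace of dimension $r$,
then $r=|B|$ for some $B\in\fB$.
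\item[(ii)] Every endomorphism commuting with $\Gamma$ and $T_1$ is a linear
combination of $\Pi_{B_1},\dots,\Pi_{B_h}$.
\item[(iii)] The $\Gamma$-modules $W_{B_i}(z)$ are indecomposable.
\end{enumerate}
\end{lem}

\begin{proof}
Only finitely many subspaces are invariant under both $\Gamma$ and $T_1$.
They are permuted by $T_2$, because $\hG/\Gamma$ is abelian. So each of them
is invariant under a power of $T_2$. That power has simple eigenvalues, so the
subspace is spanned by eigenvectors of $T_2$. Hence every subspace invariant
under $\Gamma$ and $T_1$ is one of the $W_B(z)$.

(i) If $W$ is $\Gamma$-invariant, so is $T_1^kW$. Order the eigenvectors of
$T_1$ by decreasing modulus of the eigenvalue and take an echelon basis of
$W$. As $k\to\infty$, the spaces $T_1^kW$ converge to the span of the leading
eigenvectors of this basis. The limit is invariant under $\Gamma$ and $T_1$.

(ii) Such an endomorphism is diagonalizable, since it commutes with $T_1$. Its
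eigenspaces are spaces $W_B(z)$ whose index sets partition $\{1,\dots,N\}$.
These sets therefore lie in $\fB_*$.

(iii) We use a standard argument for graded modules (cf.\ \cite{GG}).
Conjugation by $T_1$ splits the algebra $\mathcal A$ of
$\Gamma$-endomorphisms of $W_{B_i}(z)$ into eigenspaces $\mathcal A_\lambda$
with $\mathcal A_\lambda\mathcal A_\mu\subset\mathcal A_{\lambda\mu}$. By
(ii), $\mathcal A_1$ consists of scalars. Every other $\lambda$ that occurs
has $|\lambda|\neq1$, so the elements of $\mathcal A_\lambda$ are nilpotent. A
product of elements of $\mathcal A_\lambda$ and $\mathcal A_{1/\lambda}$ is
then a singular scalar, hence zero. Thus
$\mathcal N=\bigoplus_{\lambda\neq1}\mathcal A_\lambda$ is an ideal of
codimension one whose elements have trace zero. If $e\in\mathcal A$ is
idempotent, then $e$ or $1-e$ lies in $\mathcal N$ and so vanishes.
\end{proof}

\begin{thm}\label{tgen}
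For all $E$ outside a discrete set the following hold. The dimensions of the
$\Gamma$-invariant subspaces of $\cS(E)$ are the numbers $|B|$, $B\in\fB$.
The indecomposable summands of the $\Gamma$-module $\cS(E)$ have dimensions
$|B_1|,\dots,|B_h|$.
\end{thm}

\begin{proof}
Among the matrices $M_\gamma$, $\gamma\in\Gamma$, choose $M_1,\dots,M_t$
forming a basis of their span over the field of meromorphic functions of $E$.
Off the zeros of a nonzero $t\times t$ minor, $M_1(E),\dots,M_t(E)$ span all
the $M_\gamma(E)$.

Consider the property of a $t$-tuple of matrices of having an invariant
subspace of a given dimension, or an invariant direct decomposition with
given dimensions. By Chevalley's theorem each such property defines a
constructible set, so it is decided by the vanishing or nonvanishing of
finitely many polynomials. Evaluated at $M_1(E),\dots,M_t(E)$, these become
entire functions. Hence, outside a discrete set, each of these finitely many
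properties holds for all $E$ or for none. We can test them at $E=z^m$ with $z$
regular. The theorem now follows from Lemma \ref{lreg} and the Krull--Schmidt
theorem.
\end{proof}

\section{Invariant Subspaces and Meromorphic Exterior Products}\label{smer}

So far nothing has been said about the growth of solutions at the poles. We
now show that invariance of a subspace controls the growth of its exterior
product.

\begin{thm}\label{tmer}
Let $B\in\fB$ and $r=|B|>0$. Then $W_B(z)$ is an algebraic function of $z$.
Let $\cK$ be its compact Riemann surface and $\cK^\circ$ the part on which $z$
is finite. For each $\xi\in\cK^\circ$ the value $W(\xi)$ is a $\hG$-invariant
subspace of $\cS(z(\xi)^m)$. The exterior product of a basis of $W(\xi)$ is
meromorphic on $\C$, and hence elliptic of the second kind.
\end{thm}

\begin{proof}
\emph{Step 1. The curve.} We use the coordinates $Y(x_0)$. Away from the zeros
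of the discriminant of $T_1(z^m)$, which form a discrete set, $W_B(z)$ is a
sum of eigenlines of $T_1$. It therefore continues along every path in the
complement of that set and has finitely many branches. The branches are
$\hG$-invariant by the identity theorem. The eigenprojections of $T_1$ are
rational in its entries and eigenvalues, so the singularities at finite $z$
are algebraic. By Proposition \ref{pinv}(ii), each branch over $|z|>R$ equals
some $W_C(z)$, and so is meromorphic at infinity. Thus $W_B$ is algebraic.
It extends to a holomorphic map $W$ from the connected surface $\cK$ to the
Grassmannian, and invariance persists on $\cK^\circ$ by continuity. We label
the sheets over $|z|>R$ by the corresponding sets $C$.

Choose a meromorphic map $w\not\equiv0$ on $\cK$ which is holomorphic on
$\cK^\circ$ and satisfies $w(\xi)\in\bigwedge^rW(\xi)$. To obtain one,
normalize a Pl\"ucker coordinate to be one and multiply by a polynomial in
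$z$. Let $\eta(x,\xi)$ solve the $r$th exterior power of $Y'=AY$ with
$\eta(x_0,\xi)=w(\xi)$. It is holomorphic on
$\widetilde\Omega\times\cK^\circ$, where $\widetilde\Omega$ is the universal
cover of $\Omega$.

\emph{Step 2. Behavior at infinity.} Put $d_C=\sum_{j\in C}d_j$. By
Liouville's formula, on the sheet $C$ we have
\begin{equation}\label{eta}
\eta(x,\xi)=c_C(z)\,e^{zd_C(x-x_0)}
\bigl(\textstyle\bigwedge^rS(z)\bigr)u_C(x,z),
\end{equation}
where $c_C\not\equiv0$ is meromorphic at infinity and, for $x\in O$,
\begin{equation}\label{u}
u_C(x,z)=\exp\Bigl(\int_{x_0}^x\tr(V_{11}+V_{12}\Phi_C)\,dx\Bigr)
\bigwedge_{j\in C}(e_j+\Phi_Ce_j).
\end{equation}
As a solution of a linear equation, $u_C$ extends holomorphically to
$\widetilde\Omega\times\{|z|>R\}$. Its Laurent coefficients in $z$ are
holomorphic on $\widetilde\Omega$. Since $V_{jj}=O(1/z)$, formula \eqref{u}
and the identity theorem give
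\begin{equation}\label{uexp}
u_C(x,z)=\bigwedge_{j\in C}e_j+\sum_{k\geq1}u_{C,k}(x)z^{-k}
\qquad\text{for all }x\in\widetilde\Omega .
\end{equation}

\emph{Step 3. Single-valuedness.} Continuation along $\gamma\in\Gamma$
multiplies $\eta$ by $\chi(\xi)=\det(M_\gamma|_{W(\xi)})$. This function is
holomorphic on $\cK^\circ$. By \eqref{eta} and \eqref{uexp} it tends to $1$ at
infinity on every sheet. Since $\cK$ is compact, $\chi=1$. So $\eta$ and all
$u_{C,k}$ are single-valued on $\Omega$. By \eqref{u}, each component of
$u_{C,k}$ is a polynomial in elliptic functions and their primitives. It
therefore grows at most like a power at each pole of $L$, and is meromorphic
on $\C$.

\emph{Step 4. An estimate.} Fix an integer $\kappa\geq0$ such that
$z^{-\kappa}c_C(z)\bigwedge^rS(z)$ is bounded at infinity for all sheets $C$.
For $x\in\C$ let $\cH(x)$ be the space of holomorphic functions $f$ on
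$\cK^\circ$ for which, on each sheet $C$, the function
\[
f_C(z)=z^{-\kappa}e^{-zd_C(x-x_0)}f=\sum_{k\geq0}f_{C,k}z^{-k}
\]
is holomorphic at infinity. Put $\|f\|=\max_C\max_{|z|=2R}|f_C(z)|$. By the
maximum principle, applied first to $f_C$ on $|z|\geq2R$ and then to $f$ on
$|z|\leq2R$, the norm $\|f\|$ controls $f$ on compact subsets of $\cK^\circ$.
It does so uniformly for bounded $x$. We claim that for each compact set
$K\subset\C$ there is a constant $c$ such that
\begin{equation}\label{est}
\|f\|\leq c\sum_C\sum_{k=0}^{\kappa}|f_{C,k}|,
\qquad x\in K,\quad f\in\cH(x).
\end{equation}

Otherwise there are points $x_n\to x$ and functions $f_n\in\cH(x_n)$ of norm
one for which the sum tends to zero. By Montel's theorem a subsequence
converges locally uniformly to some $f\in\cH(x)$ with $\|f\|=1$. By Cauchy's
formula $f_{C,k}=0$ for all $C$ and all $k\leq\kappa$. Since $\cK^\circ$ is
connected, no $f_C$ vanishes identically. The argument principle on large
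circles shows that $f$ has
\[
\sum_C(\kappa-\ord_\infty f_C)
\]
zeros on $\cK^\circ$. This number is negative, a contradiction. So
\eqref{est} holds.

\emph{Step 5. The poles.} Let $K$ be a small closed disk centered at a pole
$a$. For $x\in K\setminus\{a\}$, each component of $\eta(x,\cdot)$ lies in
$\cH(x)$. Its coefficients in \eqref{est} are constant linear combinations of
components of finitely many coefficients in \eqref{uexp}. By Step 3 they are
$O(|x-a|^{-\nu})$ for some $\nu$. Hence $(x-a)^\nu\eta(x,\xi)$ is bounded,
locally uniformly in $\xi$. This proves the theorem where $w(\xi)\neq0$. At a
zero of $w$, divide $\eta$ by the appropriate power of a local coordinate on
$\cK$. The quotient satisfies a bound of the same form by the maximum
principle.
\end{proof}

Theorems \ref{tgen} and \ref{tmer} give the following.

\begin{cor}\label{cmer}
If $\cS(E)$ has a $\Gamma$-invariant subspace of dimension $r>0$ for a
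nondiscrete set of $E$, then for every $E\in\C$ there are $r$ linearly
independent solutions whose exterior product is meromorphic on $\C$.
\end{cor}

\section{Floquet Theory and Commuting Differential Expressions}\label{scomm}

We now relate the atoms $B_1,\dots,B_h$ of $\fB_*$ to the centralizer and to
the local families $\fB_a$.

\begin{thm}\label{tcent}
$\cZ(L)$ is a free $\C[L]$-module with $h$ generators. For all but finitely
many $E$, the space $\cS(E)$ is the direct sum of $h$ joint eigenspaces of
$\cZ(L)$, of dimensions $|B_1|,\dots,|B_h|$. The exterior product of a basis
of each of them is meromorphic on $\C$.
\end{thm}

\begin{proof}
Let $\cM$ be the field of meromorphic functions on $|z|>R$. It contains the
field $\cM_0$ of meromorphic functions of $E\in\C$, and the subfield
$\cM_\infty$ of its elements which are meromorphic at $z=\infty$. Consider the
linear equations
\begin{equation}\label{comm}
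[M_\gamma(E),X]=0,\qquad\gamma\in\hG,
\end{equation}
over $\cM$. By Lemma \ref{lreg}(ii), the matrices $S\Pi_{B_i}(x_0,z)S^{-1}$
form a basis of the solution space. Their entries lie in $\cM_\infty$, while
the coefficients of \eqref{comm} lie in $\cM_0$. The reduced echelon basis of
the solution space is unique, so its entries lie in
$\cM_0\cap\cM_\infty=\C(E)$. Clearing denominators, we get a basis
$X_1(E),\dots,X_h(E)$ of polynomial matrices.

Let $X_j(x,E)$ solve $X'=[A,X]$ with value $X_j(E)$ at $x_0$. It is entire in
$E$, and for $x\in O$
\begin{equation}\label{Xj}
S^{-1}X_j(x,z^m)S=\sum_{i=1}^hc_{ji}(z)\Pi_{B_i}(x,z),
\qquad (c_{ji})\in GL_h(\cM_\infty).
\end{equation}
So $X_j(x,E)$ has polynomial growth in $E$ and is a polynomial. By Lemma
\ref{lcent} it comes from an element of $\cZ(L)$. Conversely, each
$P\in\cZ(L)$ has elliptic coefficients, so $X_P(x_0,E)$ solves \eqref{comm}.
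Thus $\cZ(L)$ is isomorphic to a submodule of rank $h$ of the
$\C[E]$-module of polynomial matrices, and is free.

By \eqref{Xj}, a generic constant linear combination $X$ of the $X_j$ acts on
the spaces $W_{B_i}$ by $h$ different elements of $\cM_\infty$. Its minimal
polynomial over $\C(E)$ is therefore separable of degree $h$. Outside a finite
set of $E$, the matrix $X$ is diagonalizable with $h$ eigenspaces, and these
are analytic continuations of the $W_{B_i}$. Every $X_P$ is scalar on each of
them by the identity theorem. Theorem \ref{tmer} completes the proof.
\end{proof}

The next theorem is the local-global principle. Its second half rests on the
fact that bounded pole orders confine the recursion to a finite-dimensional
space. This idea was used, for example, in \cite{KS} and \cite{Og}.

\begin{thm}\label{tlocal}
A set belongs to $\fB_*$ if and only if it belongs to $\fB_a$ for every pole
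$a$ of $L$.
\end{thm}

\begin{proof}
Inverting \eqref{Xj} expresses $\hP_{B_i}$ as a $\C((1/z))$-linear
combination of the matrices $S^{-1}X_jS$. These involve only finitely many
elliptic functions. Hence $\fB_*\subset\fB_a$ for each $a$.

Conversely, let $B$ lie in every $\fB_a$. Then all coefficients of $\hP_B$ lie
in one finite-dimensional space $H$ of elliptic matrices holomorphic on
$\Omega$. For $X\in H\otimes\C((1/z))$, the equation $X'=[U,X]$ is a finite
linear system with coefficients in $\C(z)$. So $\hP_B$ is a
$\C((1/z))$-linear combination of solutions $X\in H\otimes\C(z)$. Each such
$X$ is elliptic in $x$, so $X(x_0,z)$ commutes with $\hG$. It is therefore a
combination of the $\Pi_{B_i}$ with coefficients in $\cM_\infty$. Conjugating
by $G$, we see that $I_B$ is a linear combination of the $I_{B_i}$. Hence $B$
is a union of atoms of $\fB_*$.
\end{proof}

\section{A Characterization of Elliptic Stationary Solutions}\label{schar}

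\begin{proof}[Proof of Theorem \ref{tmain}]
If $h=1$, every $X_P$ is a polynomial multiple of $I$, so $\cZ(L)=\C[L]$. If
$h\geq2$, Theorem \ref{tcent} gives both (i) and (ii). Thus (i) is equivalent
to $h\geq2$ and implies (ii). A subspace whose exterior product is
single-valued is $\Gamma$-invariant, so (ii) implies (iii). By Theorem
\ref{tgen}, (iii) implies $h\geq2$. By Theorem \ref{tlocal}, (iv) is
equivalent to $h\geq2$. The statement about ranks follows from Theorems
\ref{tgen} and \ref{tcent}.
\end{proof}

\begin{cor}\label{crank1}
All ranks of $L$ equal one if and only if all solutions of $Ly=Ey$ are
meromorphic for all $E$. For this it suffices that they be single-valued for a
nondiscrete set of $E$.
\end{cor}

\begin{proof}
Trivial monodromy on a nondiscrete set forces all ranks to be one, by Theorem
\ref{tmain}. If all ranks are one, Theorem \ref{tcent} gives a meromorphic
fundamental system for all but finitely many $E$. By continuity $\Gamma$ acts
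trivially for every $E$. At a pole, the Laurent coefficients of the
fundamental matrix normalized at $x_0$ are entire in $E$. For some $\nu$,
those of index below $-\nu$ vanish for uncountably many $E$, and hence
identically.
\end{proof}

For \eqref{akns} and for scalar equations we can pass from infinite sets of
$E$ to all of $\C$.

\begin{lem}\label{linf}
Suppose that $s=1$ or that $Ly=Ey$ is the system \eqref{akns}. If there is a
nonzero meromorphic solution for infinitely many $E$, then $\Gamma$ has an
invariant line for every $E$.
\end{lem}

\begin{proof}
We first bound the order of a meromorphic solution at a pole $a$,
independently of $E$. For $s=1$ we have
\[
L(x-a)^\nu=I_a(\nu)(x-a)^{\nu-k}+\text{higher terms},
\]
where $k\geq m$ and $I_a$ is a nonzero polynomial. The order of a solution
must be a root of $I_a$.

For \eqref{akns}, a solution with one vanishing component is entire.
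Otherwise let $\nu_j=\ord_a\psi_j$. From
\[
(\psi_1'/\psi_1+iE)(\psi_2'/\psi_2-iE)=pq
\]
we see that $\nu_1\nu_2$ is the coefficient of $(x-a)^{-2}$ in $pq$. This
bounds $\nu_1$ and $\nu_2$ if both are nonzero. If $\nu_2=0\neq\nu_1$, then
$\nu_1=1+\ord_aq$. The case $\nu_1=0\neq\nu_2$ is symmetric.

The two period translations commute on the space of meromorphic solutions, so
they have a common eigenvector $Y$. By Legendre's relation there are
$\alpha,\beta$ such that $v=e^{\alpha x}\sigma(x-\beta)\sigma(x)^{-1}Y$ is
elliptic, where $\sigma$ is the Weierstrass function. By the bound above, $v$
lies in a finite-dimensional space $H$ independent of $E$. It satisfies
\[
v\wedge(v'-Av)=0 .
\]
This is a system of homogeneous quadratic equations for $v\in H$ whose
coefficients are polynomials in $E$. By elimination theory, the set of $E$ for
which it has a nonzero solution is algebraic. This set is infinite, so it
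equals $\C$. For any nonzero solution we have $v'-Av=gv$ with $g$ elliptic.
Then $v\exp(-\int g\,dx)$ solves $Y'=AY$ and spans a $\Gamma$-invariant line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tscalar}]
We may take $J=1$ and index the coordinates by the group $\mu_n$ of $n$th roots
of unity. For $\zeta\in\mu_n$,
\begin{equation}\label{perm}
S(\zeta z)=\diag(1,\zeta,\dots,\zeta^{n-1})S(z)=S(z)K_\zeta,
\qquad K_\zeta e_d=e_{\zeta d}.
\end{equation}
Hence $W_B(\zeta z)$ is an invariant subspace of $\cS(z^n)$ which, in the
coordinates belonging to $z$, is close to $\C^{\zeta B}$. Also
$K_\zeta\hP_B(\zeta z)K_\zeta^{-1}=\hP_{\zeta B}(z)$, by Lemma \ref{lformal}
and comparison of the leading terms of these idempotents. So $\fB$ and each
$\fB_a$ are stable under multiplication by $\mu_n$.

In any one of these families, let $C$ be the smallest member containing $1$.
The smallest member containing $d$ is then $dC$. For $d\in C$ this gives
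$dC\subset C$, so $C$ is a subgroup, and the family consists of all unions of
its cosets. Write $C=\mu_r$ for $\fB$, and define $r_a$ by $C=\mu_{r_a}$ for
$\fB_a$. Then $\fB=\fB_*$, and Theorems \ref{tgen} and \ref{tcent} give the
first two assertions. By Theorem \ref{tlocal}, $\mu_r$ is generated by the
groups $\mu_{r_a}$, which gives the third. The last follows from Lemma
\ref{linf}.
\end{proof}

The proof of Theorem \ref{takns} uses the classical Toda transformation. The
Hankel solutions of a terminating Toda chain go back to Darboux \cite{Da}.

\begin{proof}[Proof of Theorem \ref{takns}]
Here $z=E$, $S=I$, $d_1=-i$, and $d_2=i$. With
$\varphi_j=e^{iE(x-x_0)}\psi_j$, system \eqref{akns} becomes
\begin{equation}\label{phi}
\varphi_1'=q\varphi_2,\qquad \varphi_2'=2iE\varphi_2+p\varphi_1 .
\end{equation}
If $p\not\equiv0$, put $\tilde\varphi_1=-2i\varphi_2/p$ and
$\tilde\varphi_2=p\tilde\varphi_1'$. The second equation in \eqref{phi} gives
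\[
\varphi_1=E\tilde\varphi_1+\tfrac i2
\bigl(\tilde\varphi_1'+(p'/p)\tilde\varphi_1\bigr).
\]
Inserting this in the first, we find that $\tilde\varphi$ solves \eqref{phi}
for the elliptic pair
\[
\mathcal T(p,q)=\bigl(p^2q-p(\log p)'',\;1/p\bigr).
\]
The map $\mathcal T$ is injective. For each $E$, the map
$\varphi\mapsto\tilde\varphi$ is a bijection of solution spaces which
preserves meromorphy in both directions.

Let $f$ be nonconstant and elliptic. Its derivatives have different pole
orders, so the Wronskians $\tau_k$, $k\geq0$, are nonzero. Jacobi's identity
$\tau_k^2(\log\tau_k)''=\tau_{k-1}\tau_{k+1}$ gives $p_kq_k=-(\log\tau_k)''$.
For $k\geq1$ it follows that
\[
\mathcal T(p_k,q_k)=\bigl(-p_k(\log\tau_{k-1})'',\,1/p_k\bigr)
=(p_{k-1},q_{k-1}).
\]
For $(p_0,q_0)=(0,f)$, a fundamental system of \eqref{phi} consists of $(1,0)$
and $(\int fe^{2iEx}dx,\,e^{2iEx})$. The residue of $fe^{2iEx}$ at a pole $a$
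is $e^{2iEa}$ times a nonzero polynomial in $E$. So a Hankel pair has one
meromorphic solution for every $E$, and two independent ones for only finitely
many $E$. By Theorem \ref{tmain} it is not algebro-geometric.

Interchanging $p$ with $q$ and $\psi_1$ with $\psi_2$, and replacing $E$ by
$-E$, preserves \eqref{akns}. Together with Theorem \ref{tmain} this shows
that (iii) implies (i). By Lemma \ref{linf}, (i) implies (ii).

Assume (ii), and suppose that $(p,q)$ is not algebro-geometric. Then $h=1$, so
by Theorem \ref{tgen} exactly one of $\{1\}$, $\{2\}$ lies in $\fB$. By the
symmetry we may assume that it is $\{1\}$. The surface $\cK$ of Theorem
\ref{tmer} then has one sheet, so $w$ and $c_{\{1\}}$ are polynomials in $E$.
By \eqref{eta} and \eqref{uexp}, system \eqref{phi} has a solution which is
polynomial in $E$, with $\varphi_1$ monic of some degree $k$ and
$\deg\varphi_2<k$.

If $p\not\equiv0$, the coefficient of $E^k$ in the second equation of
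\eqref{phi} shows that $k\geq1$ and that $\varphi_2$ has leading term
$\frac i2pE^{k-1}$. Then $\tilde\varphi$ is a solution of the same kind with
$k$ replaced by $k-1$. So $\mathcal T^j(p,q)=(0,f)$ for some $j\leq k$ and
some elliptic $f$. If $f$ were constant, all solutions for $(p,q)$ would be
meromorphic and $(p,q)$ would be algebro-geometric. Hence $f$ is nonconstant,
and $(p,q)=(p_j,q_j)$ because $\mathcal T$ is injective.
\end{proof}

\begin{rem}
Theorem \ref{tGW} was not used above. It follows from Theorem \ref{takns} and
Corollary \ref{crank1}. Hankel pairs show that for matrix expressions one
invariant subspace cannot replace the two complementary ones in Theorem
\ref{tmain}(iii).
\end{rem}

\begin{rem}
Our arguments need the entries of $J$ to be distinct. For general $L$ we do
not know whether it suffices to assume Theorem \ref{tmain}(ii) for infinitely
many $E$. Condition (iv) is local but involves infinitely many coefficients.
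The next section gives a finite sufficient condition in the presence of a
symmetry.
\end{rem}

\section{Examples}\label{sex}

Picard's argument rests on the fact that irreducible representations of
$\Lambda$ are one-dimensional. In higher rank this role can be played by the
following result of Etingof, Oblomkov, and Rains. It is the case $q=1$ of
\cite[Theorem 5.4]{EOR}.

\begin{thm}[\cite{EOR}]\label{tEOR}
Let $(\ell_1,\dots,\ell_t)$ be $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, or
$(2,3,6)$, and let $\ell$ be its largest entry. Let $u_{kj}\in\C$ satisfy
$\prod_{j=1}^{\ell_k}u_{kj}=(-1)^{\ell_k-1}$ for each $k$. Then every
irreducible representation of the algebra with generators $g_1,\dots,g_t$ and
relations
\[
\prod_{j=1}^{\ell_k}(g_k-u_{kj})=0,\qquad g_1\cdots g_t=1
\]
has dimension at most $\ell$.
\end{thm}

Let $\ell\in\{2,3,4,6\}$ and $\zeta=e^{2\pi i/\ell}$, and suppose that
$\zeta\Lambda=\Lambda$. Let $\mathcal G$ be the group of maps
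$x\mapsto\zeta^jx+\omega$ with $\omega\in\Lambda$. Denote by $\ell_a$ the
order of the stabilizer of $a\in\C$.

\begin{thm}\label{torb}
Let $L=\partial^n+Q_{n-2}\partial^{n-2}+\dots+Q_0$ be scalar with elliptic
coefficients, and suppose that $L$ commutes with the substitution
$y(x)\mapsto y(\zeta x)$. Assume that for each pole $a$ there are numbers
$\alpha_1,\dots,\alpha_{\ell_a}$ with the following property. For every $E$,
the equation $Ly=Ey$ has a fundamental system near $a$ whose members have the
form
\begin{equation}\label{frob}
(x-a)^{\alpha_j}f\bigl((x-a)^{\ell_a}\bigr),
\qquad f\text{ meromorphic at }0 .
\end{equation}
Then the rank of $L$ divides $\ell$. In particular, $L$ is stationary if
$n>\ell$.
\end{thm}

\begin{proof}
The symmetry implies that $\ell$ divides $n$. By Fuchs's theorem each pole $a$
is a regular singular point. Its indicial polynomial $I_a$ does not depend on
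$E$, and its roots have sum $n(n-1)/2$. Bring the solutions \eqref{frob} to
echelon form within each class of exponents modulo $\ell_a$. This shows that
the $n$ roots are distinct, that each is congruent to some $\alpha_j$ modulo
$\ell_a$, and that each is the leading exponent of a solution without
logarithms.

We claim that the roots are distinct modulo $n$ (for integer roots cf.\
\cite[Corollary 2.4]{ER}). Otherwise take roots $\nu$ and $\nu+kn$ with
$k\geq1$ minimal. For each $E$ there is a solution
$\sum_{j\geq0}c_j(x-a)^{\nu+j}$ with $c_0=1$. By subtracting other solutions
we may assume that $c_j=0$ whenever $j>0$ and $I_a(\nu+j)=0$. The Frobenius
recursion has the form
\[
I_a(\nu+j)c_j=Ec_{j-n}+\sum_{i<j}b_{ji}c_i,
\]
with $b_{ji}$ independent of $E$ and $c_j=0$ for $j<0$. By induction $c_j$ is
a polynomial in $E$ of degree at most $j/n$, and $c_{tn}$ has degree exactly
$t$ for $t<k$. For $j=kn$ the left side vanishes and the right side has degree
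$k$. This contradiction proves the claim.

Thus a class modulo $\ell_a$ contains at most $n/\ell_a$ roots. There are at
most $\ell_a$ classes, so modulo $n$ the roots are exactly the numbers
$\alpha_j+t\ell_a$ with $0\leq t<n/\ell_a$. Summing them gives
\[
\frac n{\ell_a}\sum_j\alpha_j+\frac{n(n-\ell_a)}2\equiv\frac{n(n-1)}2\pmod n .
\]
Hence the numbers $u_{aj}=e^{2\pi i\alpha_j/\ell_a}$ have product
$(-1)^{\ell_a-1}$. At a point which is not a pole, the same conclusions hold
with $\alpha_j=j-1$, by the symmetry of $L$.

Remove from $\C$ the poles and the points with $\ell_a>1$. The quotient of the
remaining set by $\mathcal G$ is a punctured sphere, and the solutions of
$Ly=Ey$ descend to a local system on it. By \eqref{frob}, the monodromy around
the image of $a$ is diagonalizable with eigenvalues $u_{aj}$. It is the
identity if $\ell_a=1$. The other punctures have orders $\ell_a$ as listed in
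Theorem \ref{tEOR}. So $\cS(E)$ has a nonzero subspace of dimension at most
$\ell$ which is invariant under $\hG$ and under $y(x)\mapsto y(\zeta x)$. Here
$y$ is continued along a fixed path from $x_0$ to $\zeta x_0$.

Take $E=z^n$ with $z$ regular and large. The subspace is then some $W_B(z)$.
By \eqref{uexp} at $x=\zeta x_0$ and by \eqref{perm}, its image under the
substitution lies within $O(1/z)$ of $\C^{\zeta B}$. Hence $\zeta B=B$, and so
$|B|=\ell$. Since $B$ is a union of cosets of $\mu_r$, the rank $r$ divides
$\ell$.
\end{proof}

Checking the hypothesis of Theorem \ref{torb} requires only the indicial roots
and finitely many steps of the Frobenius recursion at each pole.

\begin{exmp}
Let $(n,\ell)=(4,2)$ and $g_3=0$, or let $(n,\ell)$ be $(6,2)$ or $(6,3)$ and
$g_2=0$, where $g_2,g_3$ are the invariants of $\wp$. Consider
\[
L=\partial^n+\sum_{k=2}^nc_k\,\wp^{(k-2)}(x)\,\partial^{n-k}.
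\]
With $[\nu]_j=\nu(\nu-1)\cdots(\nu-j+1)$, the indicial polynomial at $0$ is
\[
[\nu]_n+\sum_{k=2}^n(-1)^k(k-1)!\,c_k\,[\nu]_{n-k}.
\]
Its roots can be any $n$ numbers with sum $n(n-1)/2$. Subject to this
condition, choose them as
\[
\alpha_j+t\ell+nk_{jt},\qquad 1\leq j\leq\ell,\quad 0\leq t<n/\ell,
\]
with integers $k_{jt}$ and complex numbers $\alpha_j$ which are distinct
modulo $\ell$. Each $x^k\wp^{(k-2)}(x)$ is a power series in $x^n$, and the
roots are distinct modulo $n$. So every root $\nu$ gives a solution
$x^\nu f(x^n)$, and Theorem \ref{torb} applies. If the $\alpha_j$ are not all
integers, Corollary \ref{crank1} shows that $L$ has rank exactly $\ell$.

For each choice of the integers we obtain a family of rank $\ell$ with
$\ell-1$ continuous parameters. The members with integer exponents are the
rank one operators of \cite[Proposition 2.7]{ER}. The case $n=4$ contains, up
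to an additive constant, the operators
$\partial^4+k(4k+1)(4k+3)(4k+4)\wp^2$ of \cite{Og}. Their exponents form two
pairs, each with difference $4k+2$.
\end{exmp}

\begin{exmp}
The first Hankel pair with $pq\not\equiv0$ is $p=1/f$, $q=-f(\log f)''$. For
any nonconstant elliptic $f$ and any $E$, system \eqref{akns} has the
meromorphic solution
\[
\psi=e^{-iEx}\Bigl(E-\frac{if'}{2f},\;\frac i{2f}\Bigr).
\]
Nevertheless $(p,q)$ satisfies no stationary AKNS equation.
\end{exmp}

\begin{exmp}
In Corollary \ref{cmer}, ``nondiscrete'' cannot be replaced by ``infinite'',
and Lemma \ref{linf} fails for $3\times3$ systems. Consider
\[
\Psi'=\begin{pmatrix}2E&1&1\\-\wp'/4&3E&0\\ \wp'/4&0&E\end{pmatrix}\Psi ,
\]
which has the form $L\Psi=E\Psi$ with $J=\diag(1/2,1/3,1)$. For $E\neq0$ it is
equivalent to
\[
y'''-E^2y'+\tfrac12E\wp'y=0,\qquad y=e^{-2Ex}\Psi_1 .
\]
The indicial equation at $0$ is $\nu(\nu-1)(\nu-2)=E$. So there is no nonzero
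meromorphic solution unless $E$ is an integer. Now let $E=-2k(2k+1)(2k+2)$
with $k\geq1$. The left side of the equation then maps the polynomials in
$\wp$ of degree at most $k$ into $\wp'$ times the polynomials of degree at
most $k-1$. This map has a nonzero kernel. Hence there is a nonzero
meromorphic solution for infinitely many $E$, but not for all $E$.
\end{exmp}

\end{document}
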